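\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\dimvect}{\underline{dim}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
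\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\moduli}{\mathrm{M}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Pu}{P_{\mathrm{u}}}
\newcommand{\st}{\textup{-st}}
\newcommand{\sst}{\textup{-sst}}

\title{Two-step filtrations and Schofield's partial tilting conjecture\\ for quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof that the endomorphism bundle of the universal representation
  on a quiver moduli space has no higher cohomology,
  by stratifying the unstable locus using filtrations with only two steps.
  The method also removes the ample stability hypothesis,
  and so yields the partial tilting property conjectured by Schofield, as well as rigidity,
  whenever semistability and stability agree.
\end{abstract}

\tableofcontents

\section{Introduction}
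To a quiver $Q$, a dimension vector $\dd$ and a stability parameter $\theta$,
King \cite{King} attaches a smooth variety $\moduli^{\theta\st}(Q,\dd)$
whose points are the isomorphism classes of $\theta$-stable representations.
If $\dd$ is $\theta$-coprime, this variety carries a universal representation
$\cU=\bigoplus_{i\in Q_0}\cU_i$.
Our purpose is to give a short proof of the following theorem,
whose terminology is recalled in Section~\ref{section:moduli}.

\begin{alphatheorem}
  \label{theorem:vanishing}
  Let $Q$ be a quiver, possibly with oriented cycles.
  Suppose that $\dd$ is $\theta$-coprime,
  and that it is strongly amply $\theta$-stable, or merely amply $\theta$-stable.
  Then
  \begin{equation}
    \label{equation:vanishing}
    \HH^{\geq1}\bigl(\moduli^{\theta\st}(Q,\dd),\cU_i^\vee\otimes\cU_j\bigr)=0
    \qquad\text{for all }i,j\in Q_0.
  \end{equation}
\end{alphatheorem}

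The strongly amply stable case is the main theorem of
Belmans--Brecan--Franzen--Petrella--Reineke \cite[Theorem~A]{BBFPR}.
Their proof applies Teleman's quantization theorem \cite{Teleman,HL} to the Hesselink stratification.
This stratification is identified with the Harder--Narasimhan stratification of \cite{ReinekeHN}
by a theorem of Hoskins and Zamora \cite{Hoskins,Zamora}.
One then computes a window width for each stratum,
and verifies an inequality involving the slopes and Euler pairings of all the Harder--Narasimhan factors.
Belmans--Petrella \cite{BP} obtained the amply stable case
by adding an argument with Harder--Narasimhan polygons to this proof.

We will instead cut an unstable representation $M$ only once,
at the smallest subrepresentation $M^+$ on which $\theta$ is maximal.
Fixing the dimension vector of $M^+$ defines a smooth stratum, say of codimension $c$.
Now rescale $M^+$, leaving a complement fixed.
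Every normal direction to the stratum has weight $-1$,
and $\Hom(M_i,M_j)$ has weights at most $1$.
The local cohomology along the stratum is therefore built from terms of weight at most $1-c$,
and it has no invariants if $c\geq2$.
This last condition is exactly what ample stability provides.

The proof uses none of the results listed after the theorem,
and there is no window width to compute or slope inequality to check.
Besides the construction of the moduli space,
it needs only textbook facts on local cohomology and on homogeneous bundles,
which are stated in Section~\ref{subsection:tools}.

\paragraph{Schofield's conjecture}
For $\theta$-coprime $\dd$, the inequality used in \cite{BBFPR}
is equivalent to ample stability \cite[Corollary~11]{BP},
so it fails as soon as there is a divisor of unstable representations.
Our argument can be run on the complement of such a divisor, which is still affine.
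This gives the following stronger result, which to our knowledge is new.

\begin{alphatheorem}
  \label{theorem:general}
  Suppose that every $\theta$-semistable representation of dimension vector $\dd$ is $\theta$-stable,
  and let $\cU$ be a universal representation on $\moduli^{\theta\st}(Q,\dd)$.
  Then \eqref{equation:vanishing} holds.
\end{alphatheorem}

We deduce the partial tilting conjecture of Schofield \cite[page~80]{Hille},
in the form stated in \cite[Conjecture~B]{BBFPR}.

\begin{alphacorollary}
  \label{corollary:schofield}
  Suppose that $Q$ is acyclic and that $\moduli^{\theta\st}(Q,\dd)$ is projective,
  with universal representation $\cU$.
  Then $\Ext^{\geq1}(\cU,\cU)=0$.
\end{alphacorollary}

Schofield also predicted that $\cU$ is a summand of a tilting bundle.
We prove nothing about that prediction.

\paragraph{Rigidity}
As in \cite[Corollary~D]{BBFPR}, the vanishing passes to the tangent bundle.
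Here too ample stability can now be dropped.

\begin{alphacorollary}
  \label{corollary:rigidity}
  In the situation of Theorem~\ref{theorem:general},
  the tangent bundle of $\moduli^{\theta\st}(Q,\dd)$ has no higher cohomology.
  In particular, the moduli space is infinitesimally rigid.
\end{alphacorollary}

\paragraph{Origin of the ingredients}
The principle that negative weights kill the invariant local cohomology along a stratum
is the one behind Teleman's theorem \cite[\S2]{Teleman}, see also \cite{HL}.
The subrepresentation $M^+$ is the torsion part of $M$ for a known torsion pair,
see Baumann--Kamnitzer--Tingley \cite[\S3.1]{BKT},
and Reineke \cite[\S5]{ReinekeWild} has suggested stratifying representation varieties by torsion pairs.
We describe the strata using Schofield's incidence varieties \cite[\S3]{Schofield},
on the model of \cite[Proposition~3.4]{ReinekeHN}.
What we add is the observation that the weight argument works for this coarse stratification,
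where it requires no computation,
and the reduction in Section~\ref{subsection:schofield}.

\section{Quiver moduli and their universal bundles}
\label{section:moduli}
We work over an algebraically closed field $\field$ of characteristic $0$, as in \cite{BBFPR}.
Let $Q=(Q_0,Q_1)$ be a finite quiver with source and target maps $s$ and $t$.
Its Euler form is
$\langle\alpha,\beta\rangle=\sum_{i\in Q_0}\alpha_i\beta_i-\sum_{a\in Q_1}\alpha_{s(a)}\beta_{t(a)}$.
Fix a graded vector space $V=\bigoplus_{i\in Q_0}V_i$ of dimension vector $\dd$, and put
\begin{equation}
  R=\bigoplus_{a\in Q_1}\Hom(V_{s(a)},V_{t(a)}),
  \qquad
  G=\prod_{i\in Q_0}\GL(V_i).
\end{equation}
The group $G$ acts on $R$ by $g\cdot M=(g_{t(a)}M_ag_{s(a)}^{-1})_a$,
through its quotient $\PG$ by the scalars.
Taking $G$-invariants is an exact functor.

\paragraph{Stability}
A \emph{stability parameter} is a linear form $\theta\colon\mathbb{Z}^{Q_0}\to\mathbb{Z}$ with $\theta(\dd)=0$.
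We abbreviate $\theta(\dimvect N)$ to $\theta(N)$.
A point $M\in R$ is \emph{$\theta$-semistable} if $\theta(N)\leq0$ for all subrepresentations $0\neq N\subsetneq M$,
and \emph{$\theta$-stable} if these inequalities are strict.
This defines open subsets $R^{\theta\st}\subseteq R^{\theta\sst}\subseteq R$.
They coincide if $\dd$ is \emph{$\theta$-coprime},
meaning that $0$ and $\dd$ are the only vectors $0\leq\ee\leq\dd$ with $\theta(\ee)=0$.

King's construction \cite{King}, surveyed in \cite{ReinekeSurvey},
provides a good quotient $\pi\colon R^{\theta\sst}\to\moduli^{\theta\sst}$
whose target is projective over $\Spec\field[R]^G$.
The stable locus is the preimage of an open subset $\moduli^{\theta\st}=\moduli^{\theta\st}(Q,\dd)$,
over which $\pi$ is a principal $\PG$-bundle.

\begin{definition}
  The dimension vector $\dd$ is \emph{amply $\theta$-stable}
  if $R\setminus R^{\theta\st}$ has codimension at least $2$.
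  It is \emph{strongly amply $\theta$-stable}
  if $\langle\ee,\dd-\ee\rangle\leq-2$ for all $0\leq\ee\leq\dd$ with $\theta(\ee)>0$.
\end{definition}

In \cite{BBFPR} the condition $\theta(\ee)>0$ is expressed, equivalently,
by asking that $\ee$ has larger slope than $\dd-\ee$.

For $0\leq\ee\leq\dd$ let $\Gr_\ee=\prod_i\Gr(e_i,V_i)$, and consider
\begin{equation}
  Y_\ee=\{(M,N)\in R\times\Gr_\ee\mid N\text{ is a subrepresentation of }M\}.
\end{equation}
The projection $p_\ee\colon Y_\ee\to R$ is proper.
Over $\Gr_\ee$, the variety $Y_\ee$ is a subbundle of $R\times\Gr_\ee$
of corank $\sum_ae_{s(a)}(d_{t(a)}-e_{t(a)})$.
It is thus smooth and irreducible of dimension $\dim R+\langle\ee,\dd-\ee\rangle$.
The images of the $p_\ee$ with $\theta(\ee)>0$ cover $R\setminus R^{\theta\sst}$.
Hence, for $\theta$-coprime $\dd$, strong ample stability implies ample stability,
as is known from \cite[Proposition~5.1]{RS}.

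\paragraph{Universal representations}
A universal representation $\cU$ on $\moduli^{\theta\st}$ exists when $\dd$ is indivisible,
and in particular when $\dd$ is $\theta$-coprime \cite[Proposition~5.3]{King}.
The pullback $\pi^*\cU_i$ is the twist of $V_i\otimes\cO$ by an equivariant line bundle which is independent of $i$.
So $\cU_i^\vee\otimes\cU_j$ is the descent of $W\otimes\cO$, where from now on
\begin{equation}
  W=\Hom(V_i,V_j).
\end{equation}
Because $\pi$ is affine and taking invariants is exact, we obtain
\begin{equation}
  \label{equation:descent}
  \HH^k(\moduli^{\theta\st},\cU_i^\vee\otimes\cU_j)\cong\HH^k(R^{\theta\st},W\otimes\cO)^G.
\end{equation}

\section{Local cohomology for quiver moduli}
We will compare the right-hand side of \eqref{equation:descent} with the cohomology of an affine variety,
by removing the unstable locus one stratum at a time.

\subsection{Local cohomology and homogeneous bundles}
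\label{subsection:tools}
The following two lemmas are standard, and do not involve the quiver.

\begin{lemma}
  \label{lemma:local}
  Let $X$ be a smooth $G$-variety,
  and $S\subset X$ a smooth closed $G$-stable subvariety of codimension $c$, with normal bundle $\cN$.
  Assume that $\HH^\bullet(S,W\otimes\det\cN\otimes\Sym^n\cN)^G=0$ for all $n\geq0$.
  Then the restriction map $\HH^\bullet(X,W\otimes\cO)^G\to\HH^\bullet(X\setminus S,W\otimes\cO)^G$ is an isomorphism.
\end{lemma}

\begin{proof}
  Let $\cI$ be the ideal of $S$.
  The local cohomology sheaves are
  $\mathcal{H}^k_S(\cO_X)=\varinjlim_n\mathcal{E}xt^k(\cO_X/\cI^n,\cO_X)$ \cite[Theorem~2.8]{LC}.
  For a vector bundle $\cE$ on $S$,
  the sheaf $\mathcal{E}xt^k(\cE,\cO_X)$ is $\det\cN\otimes\cE^\vee$ if $k=c$,
  and zero otherwise \cite[III.7.2]{RD}.
  Apply this to $\cE=\cI^n/\cI^{n+1}=\Sym^n\cN^\vee$.
  It follows that $\mathcal{H}^k_S(\cO_X)=0$ for $k\neq c$,
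  and that $\mathcal{H}^c_S(\cO_X)$ has an exhaustive increasing filtration
  with quotients $\det\cN\otimes\Sym^n\cN$ for $n\geq0$.
  These identifications are canonical, hence equivariant.
  As cohomology commutes with direct limits, the assumption gives $\HH^\bullet_S(X,W\otimes\cO)^G=0$.
  Now use the long exact sequence of local cohomology.
\end{proof}

\begin{lemma}
  \label{lemma:parabolic}
  Let $P=L\ltimes\Pu$ be a Levi decomposition of a parabolic subgroup of $G$.
  Let $\lambda$ be a one-parameter subgroup of $L$
  whose conjugation action on $\field[\Pu]$ has only weights $\leq0$.
  Let $\Sigma$ be a $P$-variety, and $\cE$ a $G$-equivariant vector bundle on $S=G\times^P\Sigma$.
  If all $\lambda$-weights of $\HH^\bullet(\Sigma,\cE|_\Sigma)$ are negative, then $\HH^\bullet(S,\cE)^G=0$.
\end{lemma}

\begin{proof}
  The $b$th direct image of $\cE$ along the fiber bundle $S\to G/P$
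  is the homogeneous quasicoherent sheaf $\mathcal{B}$ whose fiber is the $P$-module $B=\HH^b(\Sigma,\cE|_\Sigma)$.
  Since $G$ and $L$ are linearly reductive,
  Frobenius reciprocity and the Hochschild--Serre spectral sequence \cite[I.4.5, I.5.12, I.6.6]{Jantzen} give
  \begin{equation}
    \HH^k(G/P,\mathcal{B})^G\cong\HH^k(P,B)\cong\HH^k(\Pu,B)^L.
  \end{equation}
  The last group is computed by the $L$-invariants of the standard cochain complex,
  whose terms are $B\otimes\field[\Pu]^{\otimes k}$ \cite[I.4.16, I.6.7]{Jantzen}.
  These terms have only negative $\lambda$-weights, so they have no invariants.
  The Leray spectral sequence finishes the proof.
\end{proof}

\subsection{The two-step stratification}
\label{subsection:strata}
The next lemma is the torsion pair of \cite[Proposition~3.1]{BKT}, in the form that we need.

\begin{lemma}
  \label{lemma:torsion}
  Every representation $M$ has a unique subrepresentation $N=M^+$ such that
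  \begin{enumerate}
    \item[\textup{(a)}] $\theta>0$ on every nonzero quotient of $N$, and
    \item[\textup{(b)}] $\theta\leq0$ on every subrepresentation of $M/N$.
  \end{enumerate}
  It is the smallest subrepresentation of $M$ on which $\theta$ is maximal,
  and $\Hom_Q(M^+,M/M^+)=0$.
\end{lemma}

\begin{proof}
  A subrepresentation of least dimension among those maximizing $\theta$ satisfies (a) and (b).
  Conversely, if $N$ satisfies (a) and (b), then every subrepresentation $K\subseteq M$ has
  \begin{equation}
    \theta(K)=\theta(K\cap N)+\theta((K+N)/N)\leq\theta(K\cap N)\leq\theta(N),
  \end{equation}
  and the last inequality is strict unless $N\subseteq K$.
  So $N$ is the smallest maximizer, and is unique.
  The image of a nonzero morphism $N\to M/N$ would have $\theta>0$ by (a) and $\theta\leq0$ by (b).
\end{proof}

Call a $G$-stable open subset $X\subseteq R$ \emph{$\theta$-admissible}
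if for every $M\in X$ it contains the orbit of $M^+\oplus M/M^+$.
We fix such an $X$.
For Theorem~\ref{theorem:vanishing} only the case $X=R$ is needed.

List the vectors $0\leq\ee\leq\dd$ with $\theta(\ee)>0$ as $\ee^1,\ldots,\ee^r$,
in order of decreasing $\theta$, and for equal $\theta$ in order of increasing total dimension.
Let $X_m$ be the set of $M\in X$ having no subrepresentation with dimension vector among $\ee^1,\ldots,\ee^m$.
As the maps $p_\ee$ are proper, this is a chain of $G$-stable open subsets
\begin{equation}
  \label{equation:chain}
  X=X_0\supseteq X_1\supseteq\ldots\supseteq X_r=X\cap R^{\theta\sst}.
\end{equation}
By Lemma~\ref{lemma:torsion}, if $M$ is not semistable,
then $\dimvect M^+$ is the first vector in the list which is realized by a subrepresentation of $M$,
and $M^+$ is the only subrepresentation realizing it.
In particular
\begin{equation}
  \label{equation:stratum}
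  S_m:=X_{m-1}\setminus X_m=\{M\in X\mid\dimvect M^+=\ee^m\}.
\end{equation}

Fix a nonempty stratum $S=S_m$, and put $\ee=\ee^m$.
Choose a graded decomposition $V=V'\oplus V''$ with $\dimvect V'=\ee$,
and let $\lambda(z)\in G$ act as $z$ on $V'$ and as the identity on $V''$.
The weight decomposition of $R$ is $R=R_{-1}\oplus R_0\oplus R_1$,
where $R_0$ consists of the block diagonal representations, and
\begin{equation}
  R_{-1}=\bigoplus_{a\in Q_1}\Hom(V'_{s(a)},V''_{t(a)}),
  \qquad
  R_1=\bigoplus_{a\in Q_1}\Hom(V''_{s(a)},V'_{t(a)}).
\end{equation}
Let $P\subseteq G$ be the stabilizer of $V'$.
Then $\Gr_\ee=G/P$ and $Y_\ee=G\times^P(R_0\oplus R_1)$.
We set
\begin{equation}
  \Sigma=X_{m-1}\cap(R_0\oplus R_1),
  \qquad
  Z=X_{m-1}\cap R_0.
\end{equation}

\begin{lemma}
  \label{lemma:stratum}
  The stratum $S$ is a smooth irreducible closed subvariety of $X_{m-1}$.
  We have $S\cong G\times^P\Sigma$ and $\Sigma=Z\times R_1$.
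\end{lemma}

\begin{proof}
  The preimage of $X_{m-1}$ in $Y_\ee$ is the smooth irreducible variety $G\times^P\Sigma$.
  Its projection to $X_{m-1}$ is proper with image $S$.
  It is injective, because each of its points $(M,N)$ has $N=M^+$.
  A tangent vector in the kernel of the differential is a first-order deformation of $N$,
  that is, a graded linear map $\varphi\colon N\to M/N$,
  such that the deformed subspace is preserved by the fixed maps $M_a$.
  This condition says that $\varphi$ is a morphism of representations,
  so $\varphi=0$ by Lemma~\ref{lemma:torsion}.
  The projection is therefore a closed immersion.

  Now take $M=M_0+\xi$ with $M_0\in R_0$ and $\xi\in R_1$.
  Then $M\in\Sigma$ if and only if $M^+=V'$ and $M\in X$.
  By (a) and (b), the first condition depends only on the diagonal part $M_0$.
  When it holds, $M\in X$ implies $M_0\in X$ by admissibility.
  The converse is true because $X$ is open and $G$-stable, and $\lambda(z)\cdot M=M_0+z\xi$.
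  Thus $M\in\Sigma$ if and only if $M_0\in Z$.
\end{proof}

\subsection{Weights along the strata}

\begin{proposition}
  \label{proposition:restriction}
  Let $X\subseteq R$ be $\theta$-admissible,
  and assume that $X\setminus R^{\theta\sst}$ has codimension at least $2$.
  Then restriction gives an isomorphism
  $\HH^\bullet(X,W\otimes\cO)^G\cong\HH^\bullet(X\cap R^{\theta\sst},W\otimes\cO)^G$.
\end{proposition}

\begin{proof}
  It suffices to treat one step of the chain \eqref{equation:chain}.
  Let $S\subset X_{m-1}$ be as above, with normal bundle $\cN$ of rank $c\geq2$,
  and put $\cE=W\otimes\det\cN\otimes\Sym^n\cN$ for some $n\geq0$.
  By Lemma~\ref{lemma:local} we have to show that $\HH^\bullet(S,\cE)^G=0$.

  At a point of $\Sigma$, the tangent space of $S$ contains that of $\Sigma$, which is $R_0\oplus R_1$.
  Hence $\cN|_\Sigma$ is a $\lambda$-equivariant quotient of $R_{-1}\otimes\cO_\Sigma$,
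  and $\cE|_\Sigma$ is a quotient of $W\otimes R_{-1}^{\otimes(c+n)}\otimes\cO_\Sigma$.
  For an affine open $Z'\subseteq Z$, the sections of $\cE$ on $Z'\times R_1$ thus form a quotient of
  \begin{equation}
    \underbrace{W}_{\text{weights }\leq1}
    \otimes\underbrace{R_{-1}^{\otimes(c+n)}}_{\text{weight }-c-n}
    \otimes\underbrace{\field[Z']}_{\text{weight }0}
    \otimes\underbrace{\Sym(R_1^\vee)}_{\text{weights }\leq0}.
  \end{equation}
  Computing with a \v{C}ech complex,
  we see that all $\lambda$-weights of $\HH^\bullet(\Sigma,\cE|_\Sigma)$ are at most $1-c-n<0$.

  The Levi factor of $P$ preserving $V''$ contains $\lambda$.
  The unipotent radical $\Pu=1+\bigoplus_{v\in Q_0}\Hom(V_v'',V_v')$ is a vector space of weight $1$,
  so $\field[\Pu]$ has weights $\leq0$.
  Lemma~\ref{lemma:parabolic} now gives $\HH^\bullet(S,\cE)^G=0$.
\end{proof}

\section{Main theorem and applications}

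\subsection{Cohomology vanishing}

\begin{proof}[Proof of Theorem~\ref{theorem:vanishing}]
  As explained in Section~\ref{section:moduli}, we have $R^{\theta\st}=R^{\theta\sst}$,
  and under either hypothesis the complement has codimension at least $2$.
  By \eqref{equation:descent} and Proposition~\ref{proposition:restriction} for $X=R$,
  \begin{equation}
    \HH^k(\moduli^{\theta\st},\cU_i^\vee\otimes\cU_j)\cong\HH^k(R,W\otimes\cO)^G.
  \end{equation}
  This is zero for $k\geq1$, since $R$ is affine.
\end{proof}

\begin{example}
  The running example of \cite{BBFPR} is the $3$-Kronecker quiver with $\dd=(2,3)$ and $\theta=(3,-2)$.
  Its seven unstable Harder--Narasimhan strata are grouped into five two-step strata.
  These are removed in the order $\ee=(2,0),(2,1),(1,0),(2,2),(1,1)$,
  and their codimensions $-\langle\ee,\dd-\ee\rangle$ are $18,10,8,4,3$.
  The proof uses only that these five numbers are at least $2$.
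\end{example}

\subsection{Schofield's conjecture without ample stability}
\label{subsection:schofield}
To treat the general case we delete the unstable divisors,
and then change the stability parameter so that their complement becomes admissible.

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
  We may assume that $R^{\theta\st}$ is nonempty.
  Let $D$ be the union of the components of $R\setminus R^{\theta\st}$ of codimension $1$,
  and let $f\in\field[R]$ be a reduced equation of $D$.
  Then $X=R\setminus D$ is affine,
  and contains $R^{\theta\st}$ with complement of codimension at least $2$.
  Because $D$ is $G$-stable, $f$ is a semi-invariant, so that
  \begin{equation}
    f(g\cdot M)=\prod_{v\in Q_0}\det(g_v)^{-\sigma_v}f(M)
  \end{equation}
  for some $\sigma\in\mathbb{Z}^{Q_0}$.
  We view $\sigma$ as a linear form. Taking $g$ to be a scalar shows that $\sigma(\dd)=0$.

  Let $N$ be a subrepresentation of some $M\in X$.
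  Define $\lambda$ as in Section~\ref{subsection:strata} using $V'=N$, and write $M=M_0+\xi$ as there.
  Then $f(M_0+z\xi)=z^{-\sigma(N)}f(M)$, and the left-hand side is a polynomial in $z$.
  Therefore
  \begin{equation}
    \label{equation:sigma}
    \sigma(N)\leq0,
    \quad\text{and if $\sigma(N)=0$ then $M_0\cong N\oplus M/N$ lies in $X$.}
  \end{equation}
  Choose an integer $\ell$ exceeding $\theta(\ee)$ for all $0\leq\ee\leq\dd$, and put $\theta'=\theta+\ell\sigma$.
  If $N$ maximizes $\theta'$ among the subrepresentations of $M\in X$,
  then $\theta'(N)\geq0$, which forces $\sigma(N)=0$.
  Hence $X$ is $\theta'$-admissible by \eqref{equation:sigma}.

  We claim that $R^{\theta'\sst}=R^{\theta\st}$.
  A $\theta$-stable representation lies in $X$, so it is $\theta'$-stable by \eqref{equation:sigma}.
  Thus $\moduli^{\theta\st}$ is a nonempty open subvariety of $\moduli^{\theta'\sst}$, with preimage $R^{\theta\st}$.
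  It is also closed,
  because $\moduli^{\theta\st}=\moduli^{\theta\sst}$ and $\moduli^{\theta'\sst}$ are both projective over $\Spec\field[R]^G$.
  As $\moduli^{\theta'\sst}$ is irreducible, the claim follows.

  Proposition~\ref{proposition:restriction} therefore applies to $X$ and $\theta'$, and gives
  $\HH^k(R^{\theta\st},W\otimes\cO)^G\cong\HH^k(X,W\otimes\cO)^G$.
  This vanishes for $k\geq1$ because $X$ is affine, and we conclude by \eqref{equation:descent}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:schofield}]
  If $\moduli^{\theta\st}$ is projective and nonempty,
  it is open and closed in the irreducible variety $\moduli^{\theta\sst}$.
  So semistability and stability agree,
  and Theorem~\ref{theorem:general} applies to each summand of
  $\Ext^k(\cU,\cU)=\bigoplus_{i,j}\HH^k(\moduli^{\theta\st},\cU_i^\vee\otimes\cU_j)$.
\end{proof}

\subsection{Rigidity}
We use the same presentation of the tangent bundle as \cite{BBFPR}.

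\begin{proof}[Proof of Corollary~\ref{corollary:rigidity}]
  The tangent sequence of the principal $\PG$-bundle $R^{\theta\st}\to\moduli^{\theta\st}$ descends to
  \begin{equation}
    0\to\mathcal{A}\to\bigoplus_{a\in Q_1}\cU_{s(a)}^\vee\otimes\cU_{t(a)}\to\mathrm{T}_{\moduli^{\theta\st}}\to0,
  \end{equation}
  where $\mathcal{A}$ is the adjoint bundle.
  As a $G$-module, the Lie algebra of $\PG$ is a direct summand of $\bigoplus_i\Hom(V_i,V_i)$.
  So $\mathcal{A}$ is a direct summand of $\bigoplus_i\cU_i^\vee\otimes\cU_i$.
  By Theorem~\ref{theorem:general} the first two terms have no higher cohomology,
  and hence neither does the third.
\end{proof}

\end{document}
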